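# Stability and stable homology of Artin monoids under subdivision of an edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd proved homological stability for Artin monoids whose Coxeter graph grows a pendant path. We prove stability under subdivision of *any* edge labelled 3 in *any* finite Coxeter graph. In Boyd's setting we improve her range to the optimal uniform one. We also compute the stable homology of all these sequences: it is the homology of $\Omega^2S^3\times Z$ for an explicit complex $Z$. The main new ingredient is that the homology of a braid group splits off the homology of every Artin monoid containing its diagram.

## 1. Introduction

### Setting

A *datum* is a finite Coxeter graph $\Gamma_0$ with vertex set $V$, together with functions $\lambda,\rho\colon V\to\{2,3,\dots,\infty\}$. For $n\ge2$, let $\Gamma_n$ be obtained by adding vertices $s_1,\dots,s_n$ with
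$$m(s_j,s_{j+1})=3,\qquad m(u,s_1)=\lambda(u),\qquad m(u,s_n)=\rho(u)\quad(u\in V).$$
All other new labels are $2$. Every finite Coxeter graph with a chosen edge labelled $3$ is such a $\Gamma_2$, and the $\Gamma_n$ are obtained by subdividing that edge. Write $G_n^+$ and $G_n$ for the Artin monoid and Artin group of $\Gamma_n$.

The datum is *separated* if no $u$ has both $\lambda(u)\ge3$ and $\rho(u)\ge3$. It is a *tail datum* if $\rho\equiv2$. Tail data are separated, and they give exactly Boyd's sequences.

For $n\ge3$ there is an edge contraction homomorphism $\phi\colon G_{n-1}\to G_n$. It sends
$$s_{n-1}\longmapsto s_{n-1}s_ns_{n-1}^{-1}=s_n^{-1}s_{n-1}s_n$$
and fixes the other generators. For tail data it is conjugate to the inclusion. It does not preserve the monoids, but in §4 we realise it by a map from the $(n-1)$-skeleton of a model of $BG_{n-1}^+$ to $BG_n^+$. This defines
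$$\phi_*\colon H_i(BG_{n-1}^+;\Lambda)\to H_i(BG_n^+;\Lambda)\qquad(i\le n-2)$$
for every abelian group $\Lambda$.

### Previous results

* For tail data, Boyd [Bo] proved that the inclusion is bijective on $H_i$ for $2i<n$ and surjective for $2i=n$. Akita and Liu [AL] proved bijectivity on $H_2(G_n;\mathbb F_2)$ for $n\ge4$.
* Randal-Williams [RW, §4], building on Krannich [Kr], showed that Boyd's sequences inherit the stability patterns of the braid groups. These include the better slopes with $\mathbb F_p$ or $\mathbb Q$ coefficients.
* For interior edges, the results I know concern individual families. Weinstein [We] computed the integral cohomology in types $\tilde B,\tilde C,\tilde D$ and proved that it stabilises. The rational cohomology in type $\tilde A$ is in [CMS].
* The stable homology is classical in types $A$ and $B$ [Se1, Fu]. Fuks's description in type $D$ was recently proved in [BCCS].
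* The $K(\pi,1)$ conjecture is equivalent to $BG^+\simeq BG$ [Do]. It holds in affine type [PS], and a general proof is announced in [OA].

We do not use the $K(\pi,1)$ conjecture. Wherever it holds, our theorems hold verbatim for the Artin groups, with $\phi_*$ induced by $\phi$.

### New results

Let $p$ be a prime such that all smaller primes act invertibly on $\Lambda$, and put $\theta=1-1/p$. Thus $\theta=\frac12$ is always allowed. If $\Lambda$ is a $\mathbb Q$-vector space we also allow $\theta=1$. Set
$$c(n)=\theta(n-3)+2 .$$

**Theorem A.** *Let $n\ge3$.*

1. *For every datum, $\phi_*$ is surjective for $i<c(n)$ and bijective for $i<c(n)-\theta$.*
2. *For separated data, $\phi_*$ is bijective for $i<c(n)$.*
3. *For tail data, the map induced by the inclusion $G_{n-1}^+\subset G_n^+$ is bijective for $i<c(n)$.*

For arbitrary coefficients, (1) says that Boyd's range holds for every edge. Parts (2) and (3) give isomorphisms for all $2i\le n$. The slopes in (3) follow from [RW]. What is new in (3) is the constant term, which is optimal for every prime $p$ (§7).

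To describe the stable homology, let $\Gamma_{l,r}$ be obtained from $\Gamma_0$ by attaching two mutually commuting type $A$ paths $t_1,\dots,t_l$ and $t'_1,\dots,t'_r$, with $m(u,t_1)=\lambda(u)$ and $m(u,t_1')=\rho(u)$. Identify a triple $T=(U,l,r)$, where $U\subseteq V$ and $l,r\ge0$, with the union of $U$ and the two paths. Call $T$ *admissible* if $U\neq\emptyset$ and the Coxeter group $W_T$ is finite.

We construct a CW complex $Z$ with one vertex and one $|T|$-cell $z_T$ for each admissible $T$. Its differential is
$$\partial z_T=\sum_t(-1)^{\#\{t'\in T\,:\,t'<t\}}\;\frac{W_T(q)}{W_{T\smallsetminus t}(q)}\bigg|_{q=-1}\,z_{T\smallsetminus t}.\tag{1}$$
Here $W_T(q)$ is the Poincaré polynomial and $<$ is a fixed order on the vertices. The sum is over those $t\in T$ for which $T\smallsetminus t$ is again an admissible triple.

**Theorem B.** *For every datum, every $\Lambda$ and every $n\ge2$,*
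$$H_i(BG_n^+;\Lambda)\cong H_i(\Omega^2S^3\times Z;\Lambda)\qquad\text{for }2i\le n .$$
*For separated data this holds for $2i\le n+1$.*

This is an isomorphism of homology groups; no splitting of spaces is asserted. In §7 we work out the series $E_n$ and $\tilde A_n$. Both theorems use the following result.

**Theorem C.** *Let $G^+$ be the Artin monoid of a finite Coxeter graph containing a full subgraph of type $A_{m-1}$. Then the chain map induced by $B\mathrm{Br}_m^+\to BG^+$ has a left homotopy inverse. In particular $H_*(\mathrm{Br}_m;\Lambda)$ is a direct summand of $H_*(BG^+;\Lambda)$.*

The use of modules over the braid groups follows [Kr, RW]. Filtering Salvetti complexes along a path is a standard technique; see [Ca]. Stretched diagrams and edge contraction homomorphisms appear in [Da, Li].

## 2. Preliminaries

We work with compactly generated spaces.

### Salvetti complexes

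Let $\Gamma$ be a finite Coxeter graph. A set $T$ of vertices is *spherical* if $W_T$ is finite. Let $\mathcal S(\Gamma)$ be the category whose objects are the spherical sets. For $T'\subseteq T$, a morphism $T'\to T$ is an element $w\in W_T$ of minimal length in $wW_{T'}$. Composition is multiplication, and lengths add under composition.

The classifying space $X(\Gamma)=B\mathcal S(\Gamma)$ is the Salvetti complex modulo the Coxeter group. We use the following standard facts [Sa, DS, Pa].

* The slice $\mathcal S(\Gamma)/T$ is the face poset of the Coxeter polytope $P_T$. The maps $P_T\to X(\Gamma)$ make $X(\Gamma)$ a CW complex with one $|T|$-cell $e_T$ for each spherical $T$.
* The cellular differential is given by formula (1), summed over all $t\in T$.
* The fundamental group is the Artin group, and $X(\Gamma)$ is aspherical in type $A$.
* Full subgraphs give subcomplexes, and $X(\Gamma\sqcup\Gamma')=X(\Gamma)\times X(\Gamma')$.

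We need Dobrinskaya's equivalence in a form that is natural for full subgraphs. The following argument is essentially that of [Pa, §4].

**Lemma 1.** *The functor $\mathcal S(\Gamma)\to G^+$ sending $w$ to its positive lift $\tilde w$ induces a homotopy equivalence $X(\Gamma)\to BG^+$.*

*Proof.* By Quillen's Theorem A it suffices to show that the comma category is contractible. By cancellation in $G^+$, it is the face poset of a regular cell complex with one cell $aP_T$ for each $a\in G^+$ and spherical $T$. This cell has vertices $a\tilde w$ for $w\in W_T$. Its unique longest vertex is $a\Delta_T$, where $\Delta_T$ lifts the longest element.

For $b\ne1$, the set $T_b$ of generators right-dividing $b$ is nonempty and spherical, and $\Delta_{T_b}$ right-divides $b$ [BS]. So the cells with longest vertex $b$ are exactly the faces containing $b$ of a single polytope of positive dimension. That polytope deformation retracts onto the union of its other faces. Adding the vertices in order of length therefore never changes the homotopy type, and we start from a point. ∎

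### Braid groups

Put $R_m=X(A_{m-1})$ for $m\ge1$, $R_0=*$, and $R_m=\emptyset$ for $m<0$. The inclusions $A_{a-1}\sqcup A_{b-1}\subset A_{a+b-1}$ make $R=\coprod R_m$ a graded topological monoid. Let $\sigma$ be the point $R_1$.

Let $K=\coprod K_m$, with $K_m=B\mathrm{Br}_m$, be the classifying space of the braid groupoid. Positive lifts give a monoid map $R\to K$ that is a homotopy equivalence. We use these classical facts [CLM, Se1].

**(B1)** Give a class in $H_j(R_m)$ the bidegree $(m,j)$. Then $H_*(R;\mathbb F_2)$ is polynomial on $\sigma$ and classes of bidegrees $(2^k,2^k-1)$, $k\ge1$. For odd $p$,
$$H_*(R;\mathbb F_p)=\mathbb F_p[\sigma,y_1,y_2,\dots]\otimes{\textstyle\bigwedge}[x_0,x_1,\dots],$$
where $x_k$ has bidegree $(2p^k,2p^k-1)$ and $y_k=\beta x_k$. Rationally the homology is $\mathbb Q[\sigma]\otimes\bigwedge[x_0]$.

**(B2)** For $m\ge2$ we have $H_0(R_m)=H_1(R_m)=\mathbb Z$. The higher integral homology groups are finite sums of cyclic groups of prime order.

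**(B3)** We have $BR\simeq\Omega S^2$. Group completion and translation give maps $R_m\to\Omega^2_0S^2\simeq\Omega^2S^3$. They are injective on mod $p$ homology, and are integral homology isomorphisms in a range tending to infinity with $m$.

**(B4)** The Hopf algebra $H_*(\Omega^2S^3;\mathbb F_2)$ is polynomial on primitives $\xi_k$ of degree $2^k-1$, $k\ge1$, with $Sq^1_*\xi_{k+1}=\xi_k^2$. For odd $p$, $H_*(\Omega^2S^3;\mathbb F_p)$ is free graded commutative on primitives $x_k$ ($k\ge0$) and $y_k=\beta x_k$ ($k\ge1$) of the degrees above, with $P^1_*y_{k+1}=\pm y_k^p$.

**(B5)** Write $Q=\Omega^\infty\Sigma^\infty$. The ring $H_*(QS^1;\mathbb F_2)$ is polynomial. For odd $p$, $H_*(QS^1;\mathbb F_p)$ is free graded commutative and has a polynomial generator in degree $2p-2$.

## 3. Proof of Theorem C

We use the reflections of the Coxeter group to map every Salvetti complex to $QS^1$, and show that this map detects all of the braid homology.

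**Lemma 2.** *If $h\colon\Omega S^3\to QS^2$ is an isomorphism on $\pi_2$, then $g=\Omega h\colon\Omega^2S^3\to QS^1$ is injective on mod $p$ homology for every prime $p$.*

*Proof.* The map $g_*$ is a map of connected Hopf algebras, so it suffices to prove injectivity on primitives. By (B4), the primitives have basis $\{\xi_k^{2^j}\}$ if $p=2$, and $\{x_k,\,y_k^{p^j}\}$ if $p$ is odd. These elements have distinct degrees, so it suffices to show that each has nonzero image.

Let $p=2$. By hypothesis $g_*\xi_1\neq0$. If $g_*\xi_k\ne0$, then all its powers are nonzero by (B5). The relation $Sq^1_*\xi_{k+1}=\xi_k^2$ then gives $g_*\xi_{k+1}\neq0$, and induction finishes this case.

Let $p$ be odd, and localise at $p$. In both $\Omega S^3$ and $QS^2$, the first nonzero homotopy group after $\pi_2$ is $\pi_{2p-1}=\mathbb Z/p$. The corresponding $k$-invariant of $QS^2$ is a unit multiple of
$$P^1\iota=\iota^p\neq0\in H^{2p}(K(\mathbb Z_{(p)},2);\mathbb F_p).$$
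By naturality of $k$-invariants, $h$ is nonzero on $\pi_{2p-1}$, hence bijective there.

So $g$ is an isomorphism on homotopy groups through degree $2p-2$, and is therefore surjective on $H_{2p-2}(-;\mathbb F_p)$. In this degree the source is spanned by $y_1$. By (B5), no power of $g_*y_1$ vanishes. The Cartan formula gives
$$P^{p^j}_*\big(y_{k+1}^{p^j}\big)=\pm y_k^{p^{j+1}},$$
so by induction on $k$ we have $g_*(y_k^{p^j})\ne0$ for all $j$ and $k$. Finally, $g_*x_k\neq0$ for $k\ge1$ because $\beta x_k=y_k$, and $g_*x_0\ne0$ by hypothesis. ∎

Let $\mathcal Q$ be the following category. Its objects are finite sets. A morphism $E'\to E$ is a pair $(\iota,N)$, where $\iota\colon E'\to E$ is injective and $N\subseteq E\smallsetminus\iota(E')$. Composition is
$$(\iota,N)(\iota',N')=(\iota\iota',\,N\cup\iota N').$$
This is Quillen's $Q$-construction on finite pointed sets. It is symmetric monoidal under disjoint union. By the Barratt–Priddy–Quillen–Segal theorem, $B\mathcal Q\simeq QS^1$ as infinite loop spaces ([Se2]; see [Wa, §§1.8–1.9] for the comparison of models). The group $\pi_1B\mathcal Q=\mathbb Z$ is generated by the loop formed by the two morphisms $\emptyset\to\{*\}$.

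Define $F\colon\mathcal S(\Gamma)\to\mathcal Q$ by letting $F(T)$ be the set of reflections of $W_T$. A morphism $w\colon T'\to T$ is sent to the pair
$$\iota(\tau)=w\tau w^{-1},\qquad N(w)=\{\tau\in F(T):\ell(\tau w)<\ell(w)\}.$$
Minimality of $w$ in $wW_{T'}$ shows that $N(w)$ misses the image of $\iota$. When lengths add we have $N(ww')=N(w)\sqcup wN(w')w^{-1}$. Hence $F$ is a functor. It is compatible with passing to full subgraphs.

The reflections of a product of Coxeter groups form the disjoint union of the reflections of the factors. So $F$ is a strong monoidal functor on $\coprod_m\mathcal S(A_{m-1})$, and it deloops to a map $\Omega S^2\simeq BR\to QS^2$. Let $h$ be its composite with the looped Hopf map $\Omega S^3\to\Omega S^2$. Since $QS^1$ is connected, $BF|_{R_m}$ is homotopic to
$$R_m\to\Omega^2S^3\xrightarrow{\ \Omega h\ }QS^1.$$

The circle $R_2$ maps to the generating loop of $B\mathcal Q$. Thus $h$ is surjective, and hence bijective, on $\pi_2=\mathbb Z$. By Lemma 2 and (B3), $BF|_{R_m}$ is injective on mod $p$ homology. If $A_{m-1}\subseteq\Gamma$, this map factors through $X(\Gamma)$. Therefore
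$$H^*(X(\Gamma);\mathbb F_p)\to H^*(R_m;\mathbb F_p)\quad\text{is surjective for every }p.\tag{2}$$

We may assume $m\ge2$. By (B2), the chain complex of $R_m$ has a quasi-isomorphism to a finite sum $D$ of shifted groups: one $\mathbb Z$ in each of degrees $0$ and $1$, and various groups $\mathbb Z/p$. The components of this map are cohomology classes of $R_m$.

The mod $p$ classes extend to $X(\Gamma)$ by (2). The two integral classes extend as the unit class and the length homomorphism. So the quasi-isomorphism to $D$ extends, up to homotopy, over the chains of $X(\Gamma)$. Those chains form a bounded below free complex, so the extension lifts up to homotopy to the chains of $R_m$. The lift is a left homotopy inverse. With Lemma 1, this proves Theorem C. ∎

## 4. Cutting along the path

Write $X_n=X(\Gamma_n)$. The path $s_1,\dots,s_n$ spans a subcomplex $R_{n+1}\subseteq X_n$. Let $X_n'$ be the subcomplex obtained by deleting the open cells $e_T$ with $T\supsetneq\{s_1,\dots,s_n\}$. It contains $R_{n+1}$ and the $n$-skeleton of $X_n$.

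Let $Y_{l,r}=X(\Gamma_{l,r})$ and $Y=\coprod Y_{l,r}$. Order the two paths as $t_1,\dots,t_l$ and $t'_r,\dots,t'_1$. They span a subcomplex $R_{l+1}\times R_{r+1}\subseteq Y_{l,r}$. Let $Y^\emptyset\subseteq Y$ be the union of these subcomplexes.

Deleting $t_{l+1}$ and $t'_{r+1}$ from $\Gamma_{l+j,r+k}$, when they are present, gives maps
$$Y_{l,r}\times R_j\times R_k\to Y_{l+j,r+k},\qquad(y,a,b)\mapsto y\langle a,b\rangle .$$
These form an action: $y\langle a,b\rangle\langle a',b'\rangle=y\langle aa',b'b\rangle$.

Let $M=(M_m)_{m\in\mathbb Z}$ be a graded space with commuting left and right $R$-actions. Define $E_n(M)$ to be the quotient of
$$M_{n+1}\sqcup\coprod_{l,r\ge0}Y_{l,r}\times M_{n-1-l-r}$$
by the relations
$$(y\langle a,b\rangle,x)\sim(y,axb),\qquad ((a,b),x)\sim axb\in M_{n+1}\quad\text{for }(a,b)\in Y^\emptyset .$$
Order triples $(U,l,r)$ componentwise.

**Lemma 3.** *Naturally in $M$, the space $E_n(M)$ is obtained from the base $M_{n+1}$ by attaching one piece $P_T\times M_{n-1-l-r}$ for each admissible $T=(U,l,r)$. This piece is attached along $\partial P_T\times M_{n-1-l-r}$ to the base and the pieces of smaller triples. Moreover, $E_n(R)=X_n'$.*

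*Proof.* Consider a spherical subset of $\Gamma_{l',r'}$ meeting $V$ in $U\neq\emptyset$. Let $t_1,\dots,t_l$ and $t_1',\dots,t_r'$ be its maximal initial runs in the two paths. Then $T=(U,l,r)$ is admissible, and the rest of the subset is an arbitrary pair of cells $e'$ of $R_{l'-l}$ and $e''$ of $R_{r'-r}$.

Thus each cell of $Y$ outside $Y^\emptyset$ is uniquely of the form $e_T\langle e',e''\rangle$. The proper faces of $e_T$ lie in $Y^\emptyset$ or belong to smaller triples. Hence $Y$ is built from $Y^\emptyset$ by attaching free modules $P_T\times R\times R$ along $\partial P_T\times R\times R$. The balanced product with $M$ preserves these pushouts, and turns such a free module into $P_T\times M_{n-1-l-r}$. This proves the first assertion.

For $M=R$, there is a map $E_n(R)\to X_n'$ that identifies $t_j$ with $s_j$ and $t'_j$ with $s_{n+1-j}$, and places $R_{n-1-l-r}$ in between. A proper subset of the path is determined by its initial run, of length $l$, its final run, of length $r$, and a cell of $R_{n-1-l-r}$. So this map is a continuous bijection from a compact space to a Hausdorff space. ∎

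By the gluing lemma, $E_n$ takes bimodule maps that are degreewise homotopy equivalences to homotopy equivalences.

### The complex $Z$

Let $*$ be the bimodule with one point in every degree $m\in\mathbb Z$, and put $Z=E_n(*)$. This does not depend on $n$. By Lemma 3 it has one vertex and one cell $z_T$ for each admissible $T$.

The bimodule map $R\to*$ gives a cellular map $\pi\colon X_n'\to Z$. On cellular chains it collapses the base, and it sends $e_T\times e$ to $z_T$ if $e$ is a vertex and to $0$ otherwise. Applying $\pi$ to the Salvetti boundary of $e_T$, for large $n$, gives formula (1).

### The stabilisation map

Consider the following groupoid. An object $(a,b)$, of degree $a+b+1$, is a row of $a+b+1$ points in which the $(a+1)$st is marked. A morphism is a braid that joins the marked points by a strand passing in front of all the others. Such a braid is determined by its source, its target, and the arbitrary braid obtained by deleting the marked strand.

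Let $K'$ be the classifying space of this groupoid. Juxtaposition makes it a $K$-bimodule, and hence an $R$-bimodule. There are two bimodule maps:

* deleting the marked strand gives homotopy equivalences $K'_m\to K_{m-1}$;
* forgetting the marking gives maps $K'_m\to K_m$.

At the object $(m-1,0)$, the second map is the standard inclusion $\mathrm{Br}_{m-1}\to\mathrm{Br}_m$. For $n\ge3$ we obtain
$$X'_{n-1}\xrightarrow{\simeq}E_{n-1}(K)\xleftarrow{\simeq}E_n(K')\xrightarrow{\ f\ }E_n(K)\xleftarrow{\simeq}X_n'.\tag{3}$$

To compute (3) on $\pi_1$, use the base point $(n-1,1)\in K'_{n+1}$. The generators $s_1,\dots,s_{n-2}$ are fixed. The generator $s_{n-1}$ becomes the half twist of positions $n-1$ and $n+1$ behind the marked strand. With the appropriate crossing convention, this is $s_{n-1}s_ns_{n-1}^{-1}$. A generator $u\in V$ is represented by the loop $P_{\{u\}}\times\{(n-2,0)\}$, and is fixed. So (3) induces $\phi$.

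We define $\phi_*$ by (3), using $H_i(X'_{n-1})=H_i(X_{n-1})$ for $i\le n-2$. Note that $i<c(n)$ implies $i\le n-2$.

## 5. Proof of Theorem A

All homology in this section has coefficients in $\Lambda$. For real $c$, call a chain map *$c$-connected* if its cone has no homology in degrees $<c$. Call it *$c$-bijective* if it is bijective on homology in degrees $<c$. The second property implies the first.

Suppose $(f',f,f'')$ is a map of short exact sequences of complexes, with $f'$ the map of subcomplexes. The long exact sequence and the five lemma give:

* **(a)** If $f'$ and $f''$ are $c$-connected, so is $f$.
* **(b)** If $f'$ is $c$-bijective and $f''$ is $(c+1)$-connected, then $f$ is $c$-bijective.

**Lemma 4.** *The map $R_{m-1}\to R_m$ is $b(m)$-bijective, where $b(m)=\theta(m-2)+1$.*

*Proof.* This is clear for $m\le1$, since $b(0)\le0$. Let $m\ge2$. The map is injective on homology by Theorem C.

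Over $\mathbb F_p$, the relative homology is spanned by the monomials of (B1) that do not involve $\sigma$. Every generator other than $\sigma$ and $x_0$ has a bidegree $(m',j')$ with $j'\ge\theta m'$. The class $x_0$ has bidegree $(2,1)$ and occurs at most once. So these monomials have degree at least $\min(\theta m,b(m))=b(m)$.

The same bound holds at larger primes and over $\mathbb Q$. The universal coefficient theorem now gives the claim for $\Lambda$. ∎

By Theorem C there are short exact sequences
$$0\to H_i(R_{n+1})\to H_i(X_n)\to H_i(X_n,R_{n+1})\to0,\tag{4}$$
and likewise for $X_n'$. The map $R_n\to R_{n+1}$ is $c(n)$-bijective, since $b(n+1)=c(n)+2\theta-1\ge c(n)$. It therefore suffices to prove each assertion for homology relative to the base.

**Proof of (3).** Filter the cellular complex $C_*(X_n,R_{n+1})$ by pairs $(U,l)$. Here $U\neq\emptyset$ is the intersection of a spherical set with $V$, and $0\le l\le n$ is the length of its initial run in the path.

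On the subquotient for $(U,l)$, the inclusion induces $C_*(R_{n-l-1})\to C_*(R_{n-l})$, shifted up by $|U|+l$. By Lemma 4 this is bijective on homology in degrees below
$$|U|+l+b(n-l)=c(n)+\theta+(|U|-1)+(1-\theta)l .$$
The terms $(\{u\},0)$ form a subcomplex, which is their direct sum. On it the map is $c(n)$-bijective. For all other terms the displayed number is at least $c(n)+1$. Now apply (a) to the quotient, and then (b).

**Proof of (1).** Let $\bar f$ be the map on relative chains induced by
$$f\colon(E_n(K'),K'_{n+1})\to(E_n(K),K_{n+1}).$$
Filter both sides by the pieces of Lemma 3. On the piece $T=(U,l,r)$, the induced map is $H_{*-|T|}(R_{m-1})\to H_{*-|T|}(R_m)$, where $m=n-1-l-r$. It is bijective in degrees below
$$|T|+b(m)=c(n)+(|U|-1)+(1-\theta)(l+r).\tag{5}$$
By (a), $\bar f$ is $c(n)$-connected. This gives the surjectivity.

The pieces $(\{u\},0,0)$ are attached directly to the base. The relative homology of their union is therefore a direct sum, and on it $\bar f$ is $c(n)$-bijective. For every other piece, (5) is at least $c(n)+1-\theta$. By (a) and (b), $\bar f$ is $(c(n)-\theta)$-bijective.

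**Proof of (2).** For pieces with $|U|\ge2$, the number (5) is at least $c(n)+1$. By (a) and (b), it suffices to treat the union of the pieces with $|U|=1$. Its homology relative to the base is a direct sum over $u\in V$, so we may assume $V=\{u\}$.

Since the datum is separated, the graphs $\Gamma_n$ then come from a tail datum, after reversing the path if necessary. Let $i<c(n)$. By the proof of (3), the source and target of $\bar f_*$ in degree $i$ are abstractly isomorphic. By the proof of (1), $\bar f_*$ is surjective in that degree.

Let $\Bbbk$ be $\mathbb Z$ with the primes $<p$ inverted, or $\mathbb Q$ if $\theta=1$. If $\Lambda$ is a finitely generated $\Bbbk$-module, then $\bar f_*$ is a surjection between isomorphic Noetherian modules, so it is bijective. The general case follows by taking filtered colimits in $\Lambda$. ∎

## 6. Proof of Theorem B

Write $S_*$ for integral singular chains. By Theorem C there is a chain map $\varrho\colon S_*(X_n')\to S_*(R_{n+1})$ whose restriction to $S_*(R_{n+1})$ is homotopic to the identity. With $\Delta$ the Alexander–Whitney diagonal, put
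$$\Psi=(\pi_*\otimes\varrho)\circ\Delta\colon\ S_*(X_n')\to S_*(Z)\otimes S_*(R_{n+1}).$$
We show that $\Psi$ is $\frac n2$-connected, by a Leray–Hirsch argument.

Let $F_d\subseteq X'_n=E_n(R)$ be the union of the base and the pieces with $|T|\le d$. Filter the target by the skeleta of $Z$. Then $\Psi$ preserves the filtrations, and it is a quasi-isomorphism on $F_0$.

For $d\ge1$, the homology of each $d$th filtration quotient is a direct sum over the admissible $T=(U,l,r)$ with $|T|=d$. Put $m=n-1-l-r$, and let $\chi\colon P_T\times R_m\to X_n'$ be the characteristic map of the piece. By naturality of $\Delta$, the map $\Psi$ respects the two direct sums. Its component
$$H_*\big((P_T,\partial P_T)\times R_m\big)\to H_d(P_T,\partial P_T)\otimes H_{*-d}(R_{n+1})\tag{6}$$
is induced by $(\mathrm{pr}_{1*}\otimes\varrho\chi_*)\circ\Delta$.

Contract $P_T$ to one of its vertices. This gives $\chi\simeq j\circ\mathrm{pr}_2$, where
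$$j\colon R_m\to R_{n+1}\subseteq X_n',\qquad j(x)=\sigma^{l+1}x\,\sigma^{r+1}.$$
Hence $\varrho\chi_*\simeq j_*\mathrm{pr}_{2*}$. This chain homotopy affects only the second tensor factor, so it descends to the relative complexes. Under the Künneth isomorphism, (6) is therefore $\mathrm{id}\otimes j_*$.

If $m\ge0$, then $j$ is conjugate on $\pi_1$ to the standard inclusion of braid groups. So $j$ is $\frac{m+1}2$-connected by Lemma 4, and we have $d+\frac{m+1}2\ge\frac n2$. If $m<0$, the source of (6) is zero and its target lies in degrees $\ge d>n$.

Thus the map on every filtration quotient is $\frac n2$-connected, and so is $\Psi$. For fixed $i$ and large $n$, the universal coefficient theorem and (B3) give
$$H_i(X_n;\Lambda)\cong H_i(Z\times R_{n+1};\Lambda)\cong H_i(Z\times\Omega^2S^3;\Lambda).$$
Theorem A with $\theta=\frac12$ carries this down to the stated values of $n$. ∎

## 7. Examples and sharpness

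In (1), removing an end vertex from a component of type $A_k$ has coefficient $\pm1$ if $k$ is even and $0$ if $k$ is odd. For a tail datum, filtering by $(U,l)$ then shows that the cells with $r>0$ span an acyclic quotient complex. So for tail data we may keep only the cells with $r=0$. There are at most $2^{|V|}$ of them in each dimension.

### The series $E_n$

Take the tail datum $V=\{u,v,w\}$ with $m(v,w)=\lambda(u)=\lambda(v)=3$ and all other labels $2$. Then $\Gamma_n=E_{n+3}$.

The cells with $U\not\supseteq\{u,v\}$ span an acyclic subcomplex of the reduced chains. Indeed, filter it by $U$. The rows $\{u\}$, $\{v\}$ and $\{u,w\}$ are acyclic. The rows $\{w\}$ and $\{v,w\}$ have homology only at $l=0$, and these two classes cancel.

The quotient has basis $\mathsf D_k=z_{(\{u,v\},k-2,0)}$ for $k\ge2$ and $\mathsf E_k=z_{(V,k-3,0)}$ for $3\le k\le8$. Up to signs, its nonzero differentials are
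$$\partial\mathsf D_{2k+1}=2\mathsf D_{2k},\quad\partial\mathsf E_3=\mathsf D_2,\quad\partial\mathsf E_4=\mathsf D_3-2\mathsf E_3,\quad\partial\mathsf E_5=2\mathsf D_4,\quad\partial\mathsf E_6=3\mathsf D_5-3\mathsf E_5 .$$
So the nonzero reduced homology groups of $Z$ are:

| $i$ | $4$ | $5$ | $6$ | $7$ | $8$ | $10,12,14,\dots$ |
|---|---|---|---|---|---|---|
| $H_i(Z)$ | $\mathbb Z/2$ | $\mathbb Z/3$ | $\mathbb Z/2$ | $\mathbb Z$ | $\mathbb Z\oplus\mathbb Z/2$ | $\mathbb Z/2$ |

With Theorem B and the Künneth formula, this determines the stable integral homology. The stable rational Poincaré polynomial is $(1+t)(1+t^7+t^8)$.

### The series $\tilde A_n$

Take $V=\{u\}$ and $\lambda(u)=\rho(u)=3$, so that $\Gamma_n=\tilde A_n$. Then $Z$ has $d$ cells in each dimension $d\ge1$, all of type $A_d$. The differential vanishes for odd $d$. For even $d$ it is $z_{l,r}\mapsto\pm z_{l-1,r}\pm z_{l,r-1}$, omitting terms with a negative index, and this map is surjective.

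So $H_*(Z)$ is $\mathbb Z$ in each even degree and zero otherwise. By [PS], the affine Artin group satisfies
$$H_i(G_n;\mathbb Z)\cong\bigoplus_{k\ge0}H_{i-2k}(\Omega^2S^3;\mathbb Z)\qquad(2i\le n).$$

### Sharpness

**Proposition 5.**

1. *For each prime $p$ there is a tail datum for which bijectivity with $\mathbb F_p$ coefficients fails at $i=c(n)$ for infinitely many $n$.*
2. *Theorem A(2) fails without the separation hypothesis.*
3. *For every tail datum, the integral slope $\frac12$ is optimal.*

*Proof.* (1) For $p=2$, take $V=\emptyset$ and $n$ odd. By (B1), the $\frac{n+1}2$th power of the generator of bidegree $(2,1)$ is not in the image.

For odd $p$, take $V=\{u\}$ and $\lambda(u)=7$. Only $l=0,1$ occur in the filtration used for Theorem A(3). The complex $C_*(X_n,R_{n+1})$ is then the shifted cone of the stabilisation $R_{n-1}\to R_n$, so
$$H_i(X_n,R_{n+1})\cong H_{i-1}(R_n,R_{n-1}).$$
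Let $n=2pk+3$ and $i=c(n)=(2p-2)k+2$. By (B1) this group vanishes, because $n$ is odd. The corresponding group for $X_{n-1}$ contains the nonzero class $x_0y_1^k$. Since $i<b(n+1)$, the sequence (4) shows that $\dim H_i(X_{n-1};\mathbb F_p)>\dim H_i(X_n;\mathbb F_p)$.

(2) In $X(\tilde A_3)$, the four cells of type $A_2$ contribute one $2$-cycle, and the two cells of type $A_1\times A_1$ are cycles. The boundaries of the $3$-cells are twice these last two cells. So $H_2=\mathbb Z\oplus(\mathbb Z/2)^2$. By the example above, $H_2(X(\tilde A_4))=\mathbb Z\oplus\mathbb Z/2$. Thus bijectivity fails for $n=4$ and $i=2$.

(3) Let $\alpha_n$ be the largest size of a set of pairwise commuting generators of $\Gamma_n$. Then $\alpha_n\le\frac{n+1}2+|V|$, and $\alpha_n>\alpha_{n-1}$ for infinitely many $n$. For such an $n$, let $\zeta$ be the mod 2 cochain that is $1$ on the commuting sets of size $\alpha_n$ and $0$ on all other cells.

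We check that $\zeta$ is a cocycle. A spherical set of size $\alpha_n+1$ with a commuting facet consists of isolated vertices and one component of type $I_2(m)$, $A_3$, $B_3$, $H_3$ or $D_4$. In the first case it has two commuting facets, whose incidence numbers agree mod 2. In the other cases it has one, with incidence number $\pm2$, $0$, $0$ and $0$ respectively.

Each commuting set of size $\alpha_n$ gives an integral cycle on which $\zeta$ is nonzero, whereas $\zeta$ vanishes on $X_{n-1}$. So the inclusion is not surjective on $H_{\alpha_n}(-;\mathbb Z)$. ∎
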